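\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1.} }{\ $\square$\par\bigskip}

\title{\bf Sharp rate of convergence of approximate free boundaries
for multi-asset American options via the discrete Morse semiflow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.}
We study the discrete Morse semiflow, that is, the implicit Euler scheme
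with time step $h$, for parabolic obstacle problems in any dimension.
We prove that the approximate free boundaries converge at the rate
$h|\log h|$, singular points included. For American options with convex
piecewise affine payoffs the estimate holds up to expiry, and the logarithm
cannot be removed. The proof rests on an entropy estimate. It shows that, for
every Lipschitz obstacle, the error of the scheme is a time shift of order
$h|\log\e|$ up to a remainder $\e$.
\end{quote}

\section{Introduction}

The subject of this paper is the time discretization of the obstacle problem
\begin{equation}\label{bs}
\left\{\begin{array}{l}
\displaystyle\min\Big\{P_t-\frac12\sum_{i,j=1}^d\Sigma_{ij}S_iS_jP_{S_iS_j}
-\sum_{i=1}^d(r-q_i)S_iP_{S_i}+rP,\ P-\Phi\Big\}=0,\\[4mm]
P(0,S)=\Phi(S),
\end{array}\right.
\end{equation}
posed for $t>0$ and $S\in(0,\infty)^d$, and of its analogues with variable
coefficients. The solution $P(t,S)$ is the Black--Scholes price of an American
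option on $d$ assets with payoff $\Phi$ and time to maturity $t$. The covariance
matrix $\Sigma$ is positive definite, $r$ is the interest rate and the $q_i$ are
the dividend rates.

Since $P$ is nondecreasing in $t$, each state has a critical maturity $\tau$:
exercise is optimal exactly when the remaining time is at most $\tau$.
The graph of $\tau$ is the free boundary, and it determines the holder's strategy.
See Broadie--Detemple \cite{BD} for its shape in several dimensions. In the
one-phase Stefan problem, which has the same form \cite{FK}, $\tau$ is the
melting time. Free boundaries of this kind can be singular, because components
of the contact set may split or disappear. We refer to Caffarelli \cite{C77},
Figalli--Ros-Oton--Serra \cite{FRS} and Mart\'{\i}nez--Ros-Oton \cite{MR}.

There are many error estimates for the solution itself. Rulla \cite{Ru} and
Nochetto--Savar\'e--Verdi \cite{NSV} proved that the implicit Euler scheme has
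order one in Hilbert norms. Fetter \cite{Fe} obtained an almost optimal maximum
norm estimate under regularity assumptions satisfied by a one-phase Stefan problem.
Lamberton \cite{La20} proved order one, up to a logarithmic factor, for binomial
prices of the put.

Less is known about the free boundary. For $d=1$, the convergence of approximate
free boundaries was studied by Baiocchi--Pozzi \cite{BP}, Lamberton \cite{La93}
and Jiang--Dai \cite{JD}, and Liang--Hu--Jiang \cite{LHJ} gave rates for the
binomial tree. In several dimensions the standard method is that of
Brezzi--Caffarelli \cite{BC}, developed by Nochetto \cite{No} and, for the Stefan
problem, by Pietra--Verdi \cite{PV}. It combines an error estimate for the
solution with the quadratic growth of the solution away from the contact set.
It therefore loses a square root: an error $h$ for the solution gives only
$\sqrt h$ for the free boundary.

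The discrete Morse semiflow (DMS) is the variational form of the implicit Euler
scheme. In finance the same recursion is known as Carr's randomization of the
maturity \cite{Ca}. Ishii--Omata \cite{IO} analyzed it for the call on one asset.
They obtained the rate $\sqrt h|\log h|$ for the solutions, and the convergence
of the free boundaries without a rate.

Our aim is to determine the rate for the free boundaries in every dimension. We
show that it is $h|\log h|$. Thus no square root is lost, even at singular
points. The main step is to measure the error as a shift in time. We regard the
result of the scheme as a function of all the time steps, and estimate its
derivatives by the adjoint of the linearized scheme, in the spirit of Evans
\cite{Ev}. If $w$ is the time derivative of the solution and $G$ is the adjoint
state, the error is governed by $h\iint DG\cdot Dw$. We bound this integral by
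the dissipation of the two entropies $\int Gw\log w$ and $\int Gw\log G$, which
requires no information about the contact set. For diffusions without obstacle,
$\int DG\cdot Dw$ is, up to normalization, the conserved energy of a
Schr\"odinger bridge. Bounds for it in terms of entropy are known in that
context; see Conforti--Tamanini \cite{CT}.

Section 2 describes the scheme and states the main results. Section 3 concerns
the exact solution. Subsection 3.1 contains the penalization and the basic
estimates, and Subsections 3.2 and 3.3 show that the solution leaves the
obstacle at a polynomial rate in time. Section 4 concerns the DMS. We prove the
entropy estimate in Subsection 4.1 and compare the DMS with the exact flow in
Subsection 4.2. The main results are proved in Section 5. The Appendix contains
a Harnack chain argument used in Subsection 3.3.

The letters $C$ and $c$ stand for positive constants that may change at each
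occurrence. They depend only on the data, the time horizon and the compact sets
under consideration. We write $s\wedge t=\min\{s,t\}$ and
$s^\pm=\max\{\pm s,0\}$. The open ball with center $x$ and radius $\rho$ is
$B_\rho(x)$.

\section{The scheme and the main results}

We work in the variables $x_i=\log S_i$ and allow more general operators. Let
$\om$ be $\bR^d$ or a bounded domain of class $C^2$, and put
$$
Az:=-\dv(a(x)Dz)+b(x)\cdot Dz+r(x)z .
$$
The following assumptions are in force throughout.
\begin{itemize}
\item[(A1)] The matrix $a$ is symmetric and uniformly positive definite. The
coefficients $a$ and $b$ are bounded and Lipschitz on $\bR^d$, and $r$ is bounded
and measurable.
\item[(A2)] The obstacle $\varphi$ is locally Lipschitz on $\bR^d$, and
$|\varphi|+|D\varphi|\le Ce^{C|x|}$.
\end{itemize}
Let $u$ be the solution of
\begin{equation}\label{vi}
\left\{\begin{array}{ll}
\min\{u_t+Au,\ u-\varphi\}=0&\text{in }(0,\infty)\times\om,\\
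u=\varphi&\text{for }t=0\text{ and on }(0,\infty)\times\partial\om .
\end{array}\right.
\end{equation}
For a small time step $h>0$, define $u_0:=\varphi$ and, for $m\ge1$,
\begin{equation}\label{dms}
\min\Big\{\frac{u_m-u_{m-1}}h+Au_m,\ u_m-\varphi\Big\}=0\ \text{ in }\om,
\qquad u_m=\varphi\ \text{ on }\partial\om .
\end{equation}
Both problems have unique variational solutions, in Sobolev spaces with an
exponential weight if $\om=\bR^d$ (see \cite{BL,JLL}). When $b=0$, $u_m$ minimizes
$$
\int_\om\Big\{\frac{|z-u_{m-1}|^2}h+aDz\cdot Dz+rz^2\Big\}dx
\quad\text{among }z\ge\varphi\text{ with }z-\varphi\in H_0^1(\om),
$$
provided $\varphi\in H^1(\om)$. For $d=1$ this is the DMS of \cite{IO}, and we
keep the name in general.

Set $u^h(t,x):=u_m(x)$ for $mh\le t<(m+1)h$, and $u(t,x):=\varphi(x)$ for $t<0$.
Both $u$ and $u^h$ are nondecreasing in $t$. The exact and the approximate free
boundaries are described by
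\begin{align*}
\tau(x)&:=\sup\{t\ge0\mid u(t,x)=\varphi(x)\},\\
\tau^h(x)&:=\sup\{t\ge0\mid u^h(t,x)=\varphi(x)\},
\end{align*}
which take values in $[0,\infty]$. We prove four theorems.

\begin{theorem}\label{shift}
Let $T>0$ and let $W\subset\overline\om$ be compact. There exist $K,h_0>0$ with
the following property. If $h\in(0,h_0)$, $\e\in(0,1/2)$ and
$\delta:=Kh|\log\e|\le1$, then
$$
u(t-\delta,x)-\e\le u^h(t,x)\le u(t+\delta,x)+\e
\quad\text{for all }(t,x)\in[0,T]\times W .
$$
\end{theorem}

\begin{theorem}\label{fb}
Let $U\subset\om$ be open. Assume that $\varphi\in W^{2,\infty}(U)$ and that
$A\varphi\ge\kappa$ a.e.\ in $U$ for a constant $\kappa>0$. Then for every $T>0$
and every compact $W\subset U$ there exist $K,h_0>0$ such that
\begin{equation}\label{rate}
\sup_{x\in W}|\tau^h(x)\wedge T-\tau(x)\wedge T|\le Kh|\log h|
\quad\text{for all }h\in(0,h_0).
\end{equation}
\end{theorem}

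\begin{theorem}\label{poly}
Consider {\rm(\ref{bs})}, where $\Phi$ is the maximum of finitely many affine
functions of $S$. Then for every $T>0$ and every compact $W\subset\bR^d$ there
exist $K,h_0>0$ such that {\rm(\ref{rate})} holds.
\end{theorem}

\begin{theorem}\label{sharp}
Consider {\rm(\ref{bs})} with $d=1$, $r>0$, $q_1=0$ and $\Phi(S)=(1-S)^+$. Then
for every $T>0$,
$$
\liminf_{h\to0}\frac1{h|\log h|}\sup_{x\in[-1,0]}
|\tau^h(x)\wedge T-\tau(x)\wedge T|\ge\frac18 .
$$
\end{theorem}

\begin{remark}{\rm
(1) Estimate (\ref{rate}) places the approximate exercise region at time $t$
between the true exercise regions at the times $t\pm Ch|\log h|$. Nothing is
assumed about the regularity or the topology of these regions.

(2) Theorem \ref{poly} covers calls and puts on baskets, spread options, calls on
the maximum and puts on the minimum, with $r$ and $q_i$ of any sign. The set $W$
may contain the kinks of $\varphi$ and the zeros of $A\varphi$, from which the
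free boundary starts at $t=0$.

(3) Theorem \ref{fb} covers time-independent local volatility models, and the
one-phase Stefan problem in $\bR^d$. For the latter take $A=-\Delta$ and
$-\Delta\varphi={\bf1}_I-\theta_0$. Here the open set $I$ is the initial ice, and
the initial temperature $\theta_0\ge0$ is bounded and vanishes on $I$. Then $u_t$
is the temperature, and (\ref{rate}) holds on every compact subset of $I$.

(4) Theorem \ref{shift} with $\e=h$ and (\ref{holder}) below give
$|u^h-u|\le C\sqrt{h|\log h|}$. This contains \cite[Theorem 2.1]{IO}.

(5) By Theorem \ref{sharp}, the rate in Theorem \ref{poly} is sharp. The lower
bound comes from a neighborhood of expiry. In Theorem \ref{fb} the power of $h$
is optimal, because the finite values of $\tau^h$ are multiples of $h$. We do not
know whether the full logarithm is needed there.
}\end{remark}

\section{Solutions of the problem (\ref{vi})}

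We write $v:=u-\varphi$, $v_m:=u_m-\varphi$ and $v^h:=u^h-\varphi$. We use freely
the comparison principle for (\ref{vi}) and (\ref{dms}). In particular, data that
are ordered up to a constant $\eta\ge0$ give solutions that are ordered up to
$C\eta$ on bounded time intervals. We also use the interior estimates, the
Harnack inequalities and the maximum principles for linear equations
(see \cite{GT,Li}).

\subsection{Penalization and basic estimates}

Put $\omega(x)=\exp(C_0\sqrt{1+|x|^2})$ with $C_0$ large. Dividing $u$, $u_m$ and
$\varphi$ by $\omega$ replaces $A$ by $z\mapsto\omega^{-1}A(\omega z)$, which again
satisfies (A1). In this subsection and in Section 4 we may therefore assume
\begin{equation}\label{norm}
\varphi\in W^{1,1}(\bR^d)\cap W^{1,\infty}(\bR^d).
\end{equation}
Uniform estimates under (\ref{norm}) give locally uniform estimates in general.

\begin{proposition}\label{basic}
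The functions $u$ and $u_m$ are continuous, and nondecreasing in $t$ and $m$
respectively. For each $T>0$ the following hold.
\begin{itemize}
\item[\rm(1)] For $s,t\in[0,T]$ and $x,y\in\overline\om$,
\begin{equation}\label{holder}
|v(t,x)-v(s,y)|\le C(|t-s|+|x-y|)^{1/2}.
\end{equation}
\item[\rm(2)] The distribution $u_t+Au$ is nonnegative and nonincreasing in $t$.
It is locally bounded in $(0,\infty)\times U$ whenever $U\subset\om$ is open and
$\varphi\in W^{2,\infty}(U)$.
\end{itemize}
\end{proposition}

These facts are standard. We recall their proof because Section 4 uses the same
construction. Choose $\lambda\ge1$ such that
\begin{equation}\label{lambda}
|r|\le\lambda,\qquad|r-\dv b|\le\lambda,\qquad
|b\cdot\xi|^2\le\lambda|\xi|_a^2,\quad\text{where }|\xi|_a^2:=a\xi\cdot\xi .
\end{equation}
We always assume $h\le1/(7\lambda)$. The adjoint $A^*$ has the coefficients
$(a,-b,r-\dv b)$, so it also satisfies (\ref{lambda}).

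Let $X:=L^1(\om)\cap L^\infty(\om)$, with the larger of the two norms. Let
$0\le p\in L^\infty(\om)$ and $0<k\le h$. With zero boundary values, the operators
$(I+k(A+p))^{-1}$ and $(I+k(A^*+p))^{-1}$ preserve positivity. Their norms on
$L^1$ and on $L^\infty$ are at most $(1-\lambda k)^{-1}\le e^{2\lambda k}$.

Suppose for the moment that $\varphi$ is smooth and $f:=A\varphi\in X$. Fix a
smooth, nondecreasing, concave function $\zeta$ that is linear on $(-\infty,0]$
and satisfies $\zeta(0)=0$ and $\zeta=1$ on $[1,\infty)$. For $\sigma>0$ put
$$
F(z)=F(x,z):=f^-(x)-f^+(x)\zeta(z/\sigma).
$$
This function is convex and nonincreasing in $z$. For $y\in L^2(\om)$ and
$0<k\le h$, let $R_ky\in H_0^1(\om)$ be the solution $z$ of $z+k(Az-F(z))=y$. Put
$R_0y:=y$. The map $(k,y)\mapsto R_ky$ is continuous in $L^2$, and $R_k$ has
Lipschitz constant at most $e^{2\lambda k}$ in $L^2$. By the Crandall--Liggett
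theorem \cite{CL},
\begin{equation}\label{CL}
R_{t/N}^Ny\longrightarrow\cS(t)y\quad\text{in }L^2(\om)\text{ as }N\to\infty,
\end{equation}
where $\cS(t)$ is the semigroup of the penalized equation $V_t+AV=F(V)$.

Given steps $h_1,\dots,h_n\in(0,h]$, define
\begin{equation}\label{steps}
V_0:=0,\quad V_k:=R_{h_k}V_{k-1},\qquad
w_0:=f^-,\quad w_k:=\frac{V_k-V_{k-1}}{h_k}.
\end{equation}

\begin{lemma}\label{wk}
We have $w_k\ge0$ and $\|w_k\|_X\le e^{2\lambda(h_1+\dots+h_k)}\|f\|_X$.
\end{lemma}

\begin{pf}
Since $w_k=F(V_k)-AV_k$ for all $k\ge0$, we have
\begin{equation}\label{weq}
w_k+h_kAw_k=w_{k-1}+F(V_k)-F(V_{k-1}).
\end{equation}
The last difference equals $-h_kpw_k$ for some bounded function $p\ge0$. The
lemma follows by induction.
\end{pf}

\begin{pf}[Proof of Proposition \ref{basic}]
{\it Step 1.} Let $\varphi$ be smooth with $f\in X$. By Lemma \ref{wk} we have
$V_k\ge0$, and $|V_k|+|AV_k|\le C\|f\|_X$ as long as $h_1+\dots+h_k\le T$. Elliptic
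estimates give $|DV_k|\le C\|f\|_X$. By (\ref{CL}), $V(t):=\cS(t)0$ is nondecreasing
in $t$ and has Lipschitz constant at most $C\|f\|_X$ in $(t,x)$. Moreover,
\begin{equation}\label{LS}
V_t+AV+f=f^+(1-\zeta(V/\sigma)).
\end{equation}
The right-hand side lies in $[0,f^+]$, is nonincreasing in $t$, and vanishes where
$V>\sigma$. Hence $V$ solves the same obstacle problem as $v$, with the obstacle
$0$ replaced by $V\wedge\sigma\in[0,\sigma]$. The same argument applies to
$R_h^m0$. By comparison,
\begin{equation}\label{pen}
|\cS(t)0-v(t)|+|R_h^m0-v_m|\le C\sigma\quad\text{for }t,\,mh\le T .
\end{equation}
Letting $\sigma\to0$, we obtain the monotonicity assertions, the bounds
$0\le u_t+Au\le f^+$, and
\begin{equation}\label{lip}
|v_t|+|Dv|+|Dv_m|\le C\|f\|_X\quad\text{for }t,\,mh\le T .
\end{equation}
The constants in (\ref{pen}) and (\ref{lip}) do not depend on $\varphi$.

{\it Step 2.} In general, let $\varphi_\eta$ be the mollification of $\varphi$ at
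scale $\eta\in(0,1)$. By (\ref{norm}),
\begin{equation}\label{moll}
\|\varphi_\eta-\varphi\|_{L^\infty}\le C\eta,\qquad\|A\varphi_\eta\|_X\le C/\eta .
\end{equation}
Replacing $\varphi$ by $\varphi_\eta$ changes $v$ and $v_m$ by at most $C\eta$.
Thus the left-hand side of (\ref{holder}) is at most
$C\eta+C(|t-s|+|x-y|)/\eta$, and we optimize in $\eta$. The other assertions follow
as $\eta\to0$. For the last one, note that $A\varphi_\eta$ stays locally bounded
in $U$.
\end{pf}

\subsection{Growth in time for nondegenerate obstacles}

In the rest of Section 3 we return to the original, unweighted problem. Let
$\cC:=\{v>0\}$ and $\cC(t):=\{x\mid v(t,x)>0\}$. These sets are open, and $\cC(t)$
increases with $t$. The coefficients do not depend on $t$, so $u$ and $w:=u_t\ge0$
are continuous solutions of $z_t+Az=0$ in $\cC$. This subsection proves the
following estimate.

\begin{theorem}\label{grow1}
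Under the assumptions of Theorem \ref{fb}, there exist $\gamma\in(0,1)$ and $c>0$
such that $w\ge cv^\gamma$ in $\cC\cap((0,T]\times W)$.
\end{theorem}

We need the nondegeneracy lemma of Caffarelli \cite{C77}, which also holds for
the DMS.

\begin{lemma}\label{nondeg}
There is $c_0>0$, depending only on $A$, with the following property. Let
$\rho\le1$ and $\overline{B_\rho(x)}\subset\om$. Assume that
$\varphi\in W^{2,\infty}(B_\rho(x))$ and $A\varphi\ge\kappa>0$ in this ball. If $z$
is one of the functions $v(t,\cdot)$, $v_m$ and $z(x)>0$, then
$\max_{\overline{B_\rho(x)}}z\ge c_0\kappa\rho^2$.
\end{lemma}

\begin{pf}
By monotonicity in time, $Az\le-\kappa$ in $O:=B_\rho(x)\cap\{z>0\}$. Suppose that
the conclusion fails. If $c_0$ is small, then $(A-r)z\le-\kappa/2$ in $O$, and
$z-c_0\kappa|\cdot-x|^2$ is a subsolution for $A-r$ in $O$. It is positive at $x$
and nonpositive on $\partial O$. This contradicts the maximum principle.
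\end{pf}

\begin{pf}[Proof of Theorem \ref{grow1}]
Choose bounded open sets with $W\subset U_1\Subset U_2\Subset U$.

{\it Step 1.} We show that $|Dv|^2\le Cv$ a.e.\ in $(0,T)\times U_1$.

By (\ref{holder}) and Lemma \ref{nondeg}, there is $t_0>0$ such that $v=0$ on
$[0,2t_0]\times U_2$. By Proposition \ref{basic}, the quotients
$(u(t+s,x)-u(t,x))/s$, $0<s<1$, are nonnegative subsolutions of $z_t+Az=0$. Their
integrals over $t\in(0,T+1)$ are locally bounded in $x$, uniformly in $s$. The
local maximum principle gives $0\le u_t\le C$ on $(t_0,T)\times U_2$.

Proposition \ref{basic} (2) now yields $|Av|\le C$ in $(0,T)\times U_2$. Since
$v\ge0$, the elliptic Harnack inequality and the gradient estimate give
$$
|Dv(t,x)|\le C\big(\rho^{-1}v(t,x)+\rho\big)
$$
for $x\in U_1$ and all small $\rho$. We take $\rho=c\sqrt{v(t,x)}$, or let
$\rho\to0$ if $v(t,x)=0$.

{\it Step 2.} We show that $w>0$ in $\cC$.

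Suppose that $w(t,x)=0$ at a point of $\cC$. The segment $(\tau(x),t]\times\{x\}$
lies in $\cC$, so $w$ vanishes on it by the strong maximum principle. Then
$v(t,x)=0$, a contradiction.

{\it Step 3.} We conclude by a variant of the comparison argument of Caffarelli
\cite{C78}.

In $\cC\cap((0,T]\times U_1)$ we have, almost everywhere,
$$
(\partial_t+A)v^\gamma=v^{\gamma-1}
\Big\{-\gamma A\varphi+(1-\gamma)\Big(\gamma\frac{|Dv|_a^2}v+rv\Big)\Big\}.
$$
By Step 1 and the boundedness of $v$, we can fix $\gamma<1$ so close to $1$ that
the right-hand side is at most a negative constant.

Fix $\rho>0$ with $\overline{B_\rho(x_0)}\subset U_1$ for all $x_0\in W$. Fix also
a small $\kappa_1>0$. Then for every $x_0\in W$ and $N>0$ the function
$$
Y:=Nw-v^\gamma+\kappa_1|x-x_0|^2
$$
is a supersolution in $Q:=\cC\cap((0,T]\times B_\rho(x_0))$. The set
$\{v^\gamma\ge\kappa_1\rho^2\}\cap([0,T]\times\overline{U_1})$ is a compact subset
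of $\cC$. By Step 2 we can choose $N$, independent of $x_0$, such that
$Nw\ge v^\gamma$ on it.

Then $\liminf Y\ge0$ at all points of $\partial Q$ where $|x-x_0|=\rho$. Since
$w\ge0$, the same holds at the points where $v=0$. The maximum principle gives
$Y\ge0$ in $Q$, and we take $x=x_0$.
\end{pf}

\subsection{Growth in time for piecewise affine payoffs}

Here we are in the setting of Theorem \ref{poly}, so $\om=\bR^d$ and $A$ has
constant coefficients. We call a linear combination of $1,e^{x_1},\dots,e^{x_d}$
an $S$-affine function. Then $\varphi=\max_j\varphi_j$ with distinct $S$-affine
functions $\varphi_j$, and each $A\varphi_j$ is $S$-affine.

If $\varphi\equiv\varphi_j$ and $A\varphi_j\equiv0$ for some $j$, then
$u=u_m=\varphi$ and Theorem \ref{poly} is trivial. We exclude this case. Fix $T>0$
and a compact set $W\subset\bR^d$.

\begin{theorem}\label{grow2}
There exist $N,h_0>0$ with the following property. Let $h<h_0$ and $x\in W$, and
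assume that $\varphi=\varphi_j$ and $A\varphi_j\ge h$ in $B_{2h}(x)$ for some $j$.
If $h\le t\le T$ and $v(t,x)>0$, then $v(t+h,x)\ge h^N$.
\end{theorem}

The proof needs three lemmas. Put $E_j(t):=\{x\mid u(t,x)=\varphi_j(x)\}$. The
complement of $\cC(t)$ is the union of these sets.

\begin{lemma}\label{away}
There is $c_1>0$ with the following property. Let $x\in W$. Assume either that
$x\in E_j(t)$ with $0<t\le T$, or that $u_2(x)=\varphi_j(x)$ with $t=2h$
sufficiently small. Then
$$
A\varphi_j\ge c_1\sqrt t\quad\text{and}\quad\varphi_j>\varphi_i\ \ (i\ne j)
\qquad\text{in }B_{c_1\sqrt t}(x).
$$
\end{lemma}

\begin{pf}
By monotonicity we may assume that $s:=t/2$ is small. Let $Q_s:=e^{-sA}$ in the
first case and $Q_s:=(I+sA)^{-1}$ in the second. In both cases $Q_s$ is the
convolution with a positive kernel. It preserves the finite-dimensional space of
$S$-affine functions, and $Q_s=I-sA+O(s^2)$ on this space.

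We have $u(t'+s)\ge e^{-sA}u(t')$ and $u_{m+1}\ge(I+hA)^{-1}u_m$. Hence the
assumption implies
$$
\varphi_j(x)\ge Q_s\varphi(x),\qquad
\varphi_j(x)\ge Q_s[\max\{\varphi_j,Q_s\varphi_j\}](x).
$$
If $A\varphi_j\equiv0$, the first inequality forces $\varphi\equiv\varphi_j$, which
we have excluded. So $A\varphi_j\not\equiv0$. The two inequalities give
\begin{equation}\label{Qs}
\begin{array}{ll}
Q_s[\psi^-](x)\le Cs&\text{for }\psi=\varphi_j-\varphi_i,\ i\ne j,\\[1mm]
Q_s[\psi^-](x)\le\psi(x)+Cs&\text{for }\psi=A\varphi_j .
\end{array}
\end{equation}

Each of these $\psi$ is a nonzero $S$-affine function, so $|\psi|+|D\psi|\ge c$ on
$W$. Suppose that $\psi(x)\le\sqrt s$. Then $\psi\le-\sqrt s$ on some ball of
radius $\sqrt s$ contained in $B_{C\sqrt s}(x)$. By scaling, the kernel of $Q_s$
centered at $x$ gives this ball a mass at least $c$. Therefore
$Q_s[\psi^-](x)\ge c\sqrt s$.

Comparing with (\ref{Qs}), we find that $\psi(x)\ge c\sqrt s$ in all cases. The
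lemma follows because $\psi$ is locally Lipschitz.
\end{pf}

\begin{lemma}\label{ball}
There is $c_2>0$ such that each $x\in W$ admits a unit vector $\nu$ with
$$
B_\rho(x+\rho\nu)\subset\cC(t)\quad
\text{whenever }\tau(x)<t\le T\text{ and }0<\rho\le c_2\sqrt t .
$$
\end{lemma}

\begin{pf}
Choose $j$ with $\varphi(x)=\varphi_j(x)$. Apply Lemma \ref{away} to the closed
unit neighborhood of $W$, with $c_1\sqrt T\le1$. It shows that $B_{c_1\sqrt t}(x)$
meets no $E_i(t)$ with $i\ne j$.

The price $P(t,\cdot)$ is convex in $S$, because the optimal stopping formula
\cite{JLL} expresses it as a supremum of convex functions. Hence
$E_j(t)=\{u(t,\cdot)\le\varphi_j\}$ is convex in the variable $S$. So is the nested
union of the $E_j(t)$ over $t>\tau(x)$, and this union does not contain $x$. Thus
there is a unit vector $\nu$ such that the union is disjoint from
$$
\Big\{x+\xi\ \Big|\ \sum_i\nu_i(e^{\xi_i}-1)>0\Big\}.
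$$
This set contains $B_\rho(x+\rho\nu)$ for $\rho\le1/2$. Indeed, in this ball
$|\xi|<1$ and $|\xi|^2<\nu\cdot\xi$, while $|e^{\xi_i}-1-\xi_i|\le\xi_i^2$. We take
$c_2=c_1/2$.
\end{pf}

\begin{lemma}\label{chain}
There is $N>0$ such that $w(t,x)\ge\eta^N$ whenever $x\in W$, $t\le T$,
$0<\eta\le1/2$ and $v(t,x)\ge\eta$.
\end{lemma}

This follows from Lemma \ref{ball} and the Harnack inequality. The details are
in the Appendix.

\begin{pf}[Proof of Theorem \ref{grow2}]
We use the lemmas with $T+1$ in place of $T$, and with the closed unit
neighborhood of $W$ in place of $W$. For small $h$, Lemma \ref{ball} gives
$B:=B_h(x+h\nu)\subset\cC(t)$. Let $B'$ be the closed concentric ball of radius
$h/2$. By Lemma \ref{nondeg} there is $y\in B'$ with $v(t,y)\ge ch^3$. By Lemma
\ref{chain} there is a constant $N_1$ such that $w(s,y)\ge h^{N_1}$ for
$t\le s\le t+h$.

The function $w$ is a nonnegative solution in the cylinder $(t,\infty)\times B$.
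We apply the Harnack inequality and then Hopf's barrier, both at scale $h$. The
first gives $w\ge ch^{N_1}$ on $[t+h^2,t+h]\times B'$. The second gives
$$
w(s,y')\ge ch^{N_1-1}\dist(y',\partial B)
\quad\text{on }[t+2h^2,t+h]\times B .
$$
Integrating over $s\in[t+h/4,t+h/2]$, we obtain, for $0<\rho\le h$,
$$
u(t+h/2,\cdot)-\varphi_j\ge ch^{N_1}\rho\quad\text{in }B_{\rho/2}(x+\rho\nu).
$$
The left-hand side is nonnegative on all of $\bR^d$. Therefore
$$
u(t+h,x)\ge e^{-\rho^2A}[u(t+h/2,\cdot)](x)
\ge\varphi_j(x)-C\rho^2+ch^{N_1}\rho .
$$
The choice $\rho=h^{N_1+1}$ gives $v(t+h,x)\ge h^{2N_1+2}$ for small $h$.
\end{pf}

\section{The discrete Morse semiflow}

In this section $\varphi$ is smooth and $f=A\varphi\in X$. We use the notation of
Subsection 3.1 and write $\la y,z\ra=\int_\om yz\,dx$. Fix $T>0$, a nonnegative
function $g\in X$, and a number $M$ with
\begin{equation}\label{M}
M\ge\max\big\{2,\ e^{2\lambda(T+1)}\|f\|_X,\ e^{2\lambda(T+1)}\|g\|_X\big\}.
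\end{equation}
Put $L:=16+36\lambda(T+1)$. The constants $C$ of this section depend only on
$\lambda$ and $T$.

\subsection{An entropy estimate for variable time steps}

Let $h_1,\dots,h_n\in(0,h]$ with $h_1+\dots+h_n\le T+1$, and let $V_k$, $w_k$ be
given by (\ref{steps}). Put
$$
p_k:=-F'(V_k),\qquad B_k:=A+p_k,\qquad
\ell_k:=F(V_{k-1})-F(V_k)-F'(V_k)(V_{k-1}-V_k),
$$
where $F'=\partial F/\partial z$. Since $F$ is nonincreasing and convex, $p_k\ge0$
and $\ell_k\ge0$. Equation (\ref{weq}) becomes
\begin{equation}\label{lin}
(I+h_kB_k)w_k=w_{k-1}-\ell_k .
\end{equation}
Define the adjoint states $G_n,\dots,G_1\in H_0^1(\om)$ by
\begin{equation}\label{adj}
(I+h_kB_k^*)G_k=G_{k+1},\qquad G_{n+1}:=g .
\end{equation}
All $w_k$ and $G_k$ are nonnegative and have $X$-norm at most $M$. Set
$$
\alpha_k:=\la w_k,G_k\ra\quad(1\le k\le n),\qquad
\beta_k:=\la w_k,G_{k+1}\ra\quad(0\le k\le n).
$$

\begin{theorem}\label{entropy}
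The following hold for every $\sigma>0$.
\begin{itemize}
\item[\rm(1)] $\la V_n,g\ra$ is a $C^1$ function of $(h_1,\dots,h_n)$, and
$\partial\la V_n,g\ra/\partial h_k=\alpha_k$.
\item[\rm(2)] $M^2\ge\beta_0\ge\beta_1\ge\dots\ge\beta_n\ge0$.
\item[\rm(3)] For $0\le j\le n$,
$$
\sum_{k=j+1}^n|\alpha_k-\beta_k|\le L\Big(\beta_j+\frac1M\Big)\log M .
$$
\end{itemize}
\end{theorem}

The point of (3) is that the bound is proportional to $\beta_j+1/M$, however
small this number is. We prepare an inequality for a single step. Let
$\mu:=M^{-2}$ and
$$
H(z):=\int_0^z\log\Big(1+\frac s\mu\Big)ds\quad(z\ge0),\qquad
I_p(z):=\frac{|Dz|_a^2+\frac12pz^2}{z+\mu}.
$$
The function $H$ is convex and nondecreasing. Put $\Lambda:=\log(1+M^3)$, so that
$1\le\Lambda\le4\log M$. Since $zH'(z)-H(z)=\int_0^zs(s+\mu)^{-1}ds$, we have
\begin{equation}\label{H}
\frac{z^2}{2(z+\mu)}\le zH'(z)-H(z)\le z,\qquad
0\le H(z)\le\Lambda z\ \text{ for }z\le M .
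\end{equation}

\begin{lemma}\label{one}
Let $0\le p\in L^\infty(\om)$ and $k>0$, and let $B$ be $A+p$ or $A^*+p$. Let
$z,\tilde z\in H_0^1(\om)\cap X$ be nonnegative. Assume that $y:=z+kBz$ and
$\tilde y:=\tilde z+kB^*\tilde z$ belong to $X$. Then
\begin{align*}
k\int I_p(z)(\tilde z+\mu)\le{}&\int\{H(z)+H'(z)(y-z)\}(\tilde z+\mu)
-\int H(z)(\tilde y+\mu)\\
&+\lambda k\int\{z(\tilde z+\mu)+\mu H(z)\}.
\end{align*}
\end{lemma}

\begin{pf}
Since $A^*$ also satisfies (\ref{lambda}), we may assume $B=A+p$. We have
$H'(z)(\tilde z+\mu)\in H_0^1(\om)$ and $H(z)\in H_0^1(\om)\cap W_0^{1,1}(\om)$.
We use the chain rule, and integrate the term $\mu\,b\cdot DH(z)$ by parts. This
gives
\begin{align*}
\la Bz,H'(z)(\tilde z+\mu)\ra
={}&\int\big\{H''(z)|Dz|_a^2+(r+p)(zH'(z)-H(z))\big\}(\tilde z+\mu)\\
&+\la H(z),B^*\tilde z\ra+\mu\int(r+p-\dv b)H(z).
\end{align*}
By (\ref{lambda}) and (\ref{H}), the right-hand side is at least
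$$
\int I_p(z)(\tilde z+\mu)+\la H(z),B^*\tilde z\ra
-\lambda\int\{z(\tilde z+\mu)+\mu H(z)\}.
$$
Multiply by $k$, and substitute $kBz=y-z$ and
$kB^*\tilde z=(\tilde y+\mu)-(\tilde z+\mu)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{entropy}]
{\it Step 1.} We prove (1) and (2).

Since $F'$ and $F''$ are bounded, the Sobolev embedding shows that $z\mapsto F(z)$
is of class $C^1$ from $H_0^1$ to $L^2$. The implicit function theorem therefore
applies to the equations $V_i+h_i(AV_i-F(V_i))=V_{i-1}$. It gives
$$
(I+h_kB_k)\frac{\partial V_k}{\partial h_k}=w_k,\qquad
(I+h_iB_i)\frac{\partial V_i}{\partial h_k}
=\frac{\partial V_{i-1}}{\partial h_k}\quad(i>k).
$$
Together with (\ref{adj}), this proves (1). From (\ref{lin}) and (\ref{adj}) we
obtain
\begin{equation}\label{ab}
\beta_k=\alpha_k+h_k\la B_kw_k,G_k\ra=\beta_{k-1}-\la\ell_k,G_k\ra .
\end{equation}
This proves (2), since $\beta_0\le\|w_0\|_{L^\infty}\|G_1\|_{L^1}\le M^2$.

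{\it Step 2.} We estimate the dissipation of the entropy of $w_k$.

All sums below run over $j<k\le n$. Apply Lemma \ref{one} with $z=w_k$ and
$\tilde z=G_k$, so that $y=w_{k-1}-\ell_k$ and $\tilde y=G_{k+1}$. Since $H'\ge0$,
$\ell_k\ge0$ and $H$ is convex, we have $H(z)+H'(z)(y-z)\le H(w_{k-1})$. Hence
\begin{align*}
h_k\int I_{p_k}(w_k)(G_k+\mu)\le{}&\int H(w_{k-1})(G_k+\mu)
-\int H(w_k)(G_{k+1}+\mu)\\
&+\lambda h_k\Big(\alpha_k+\frac{2\Lambda}M\Big).
\end{align*}
Summing and using (\ref{H}), we get
\begin{equation}\label{ew}
\sum h_k\int I_{p_k}(w_k)(G_k+\mu)\le\Gamma,
\end{equation}
where
$$
\Gamma:=\Lambda\Big(\beta_j+\frac1M\Big)+\lambda\sum h_k\alpha_k
+\frac{2\lambda(T+1)\Lambda}M .
$$

{\it Step 3.} We estimate the dissipation of the entropy of $G_k$.

Apply Lemma \ref{one} with $z=G_k$ and $\tilde z=w_k$, so that $y=G_{k+1}$ and
$\tilde y=w_{k-1}-\ell_k$. By convexity,
\begin{align*}
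h_k\int I_{p_k}(G_k)(w_k+\mu)\le{}&\int H(G_{k+1})(w_k+\mu)
-\int H(G_k)(w_{k-1}+\mu)\\
&+\int H(G_k)\ell_k+\lambda h_k\Big(\alpha_k+\frac{2\Lambda}M\Big).
\end{align*}
This time the term with $\ell_k$ has the unfavorable sign. However, (\ref{H}) and
(\ref{ab}) bound it by $\Lambda(\beta_{k-1}-\beta_k)$, which also telescopes.
Since $\int H(G_{n+1})(w_n+\mu)\le\Lambda(\beta_n+1/M)$, we obtain
\begin{equation}\label{eG}
\sum h_k\int I_{p_k}(G_k)(w_k+\mu)\le\Gamma .
\end{equation}

{\it Step 4.} We prove (3).

Drop the index $k$, and write $\hat w=w+\mu$ and $\hat G=G+\mu$. Young's
inequality gives
\begin{align*}
|aDw\cdot DG|+pwG&\le\frac{\hat G}{2\hat w}\big(|Dw|_a^2+pw^2\big)
+\frac{\hat w}{2\hat G}\big(|DG|_a^2+pG^2\big),\\
|b\cdot Dw|G+|r|wG&\le\frac{\hat G}{2\hat w}|Dw|_a^2+\frac{3\lambda}2wG
+\frac{\lambda\mu}2G .
\end{align*}
Consequently,
$$
|\la Bw,G\ra|\le\int I_p(w)\hat G+\int I_p(G)\hat w
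+\frac{3\lambda}2\alpha+\frac\lambda{2M}.
$$
Let $E:=\sum|\alpha_k-\beta_k|$. By (\ref{ab}), (\ref{ew}) and (\ref{eG}),
$$
E\le2\Lambda\Big(\beta_j+\frac1M\Big)+\frac{7\lambda}2\sum h_k\alpha_k
+\frac{9\lambda(T+1)\Lambda}{2M}.
$$
By (2) we have $\sum h_k\alpha_k\le(T+1)\beta_j+hE$. Since $7\lambda h\le1$, we can
absorb the term containing $E$. This gives
$E\le(4+9\lambda(T+1))\Lambda(\beta_j+1/M)$, and (3) follows from
$\Lambda\le4\log M$.
\end{pf}

\subsection{Comparison with the exact flow}

We now deform the exact flow into the DMS. The error made along the way is
compensated by a short initial period of exact flow.

\begin{theorem}\label{weak}
Assume that $\delta_1:=2Lh\log M\le1$, and let $n_1$ be the least integer with
$n_1\ge e^2\delta_1/h$. Then for $0\le mh\le T$,
$$
\la v_m-v(mh+\delta_1),g\ra\le\frac1M,\qquad
\la v(mh)-v_{m+n_1},g\ra\le\frac CM .
$$
\end{theorem}

The next lemma allows us to replace the initial period by steps of the DMS. It
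is suggested by Carr's interpretation of the scheme through a Poisson clock
\cite{Ca}.

\begin{lemma}\label{poisson}
If $0<s\le1$ and $n\ge e^2s/h$, then $v(s)\le v_n+Ce^{-n}\|f\|_X$.
\end{lemma}

\begin{pf}
For $0\le t\le s$, put $y=(s-t)/h$, $\pi_k(t)=e^{-y}y^k/k!$ and
$$
Z(t):=\sum_{k=0}^{n-1}\pi_k(t)v_{n-k}\ge0 .
$$
We have $h\pi_k'=\pi_k-\pi_{k-1}$, with $\pi_{-1}=0$. Since $v_0=0$, (\ref{dms})
gives
$$
Z_t+AZ=\sum_{k=0}^{n-1}\pi_k\Big(\frac{v_{n-k}-v_{n-k-1}}h+Av_{n-k}\Big)
\ge-f\sum_{k=0}^{n-1}\pi_k .
$$
Moreover,
$$
\sum_{k\ge n}\pi_k\le e^{-2n}\sum_{k\ge0}e^{2k}\pi_k\le\exp(-2n+e^2y)\le e^{-n}.
$$
Thus $Z_t+AZ+f\ge-e^{-n}\|f\|_X$. By comparison, $v\le Z+Ce^{-n}\|f\|_X$ on
$[0,s]$. Finally, $Z(s)=v_n$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{weak}]
{\it Step 1.} We derive a differential inequality for an interpolating family.

Fix $\sigma>0$ and an integer $N\ge1/h$. For $(s,\theta)\in[0,\delta_1]\times[0,1]$
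define
$$
\Psi(s,\theta):=\Big\la\big(R_{(1-\theta)h/N}^NR_{\theta h}\big)^m
R_{s/N}^N0,\ g\Big\ra .
$$
In words, we first take $N$ steps of length $s/N$. Then we take $m$ blocks, each
consisting of one step of length $\theta h$ followed by $N$ steps of length
$(1-\theta)h/N$. The function $\Psi$ is continuous, and Theorem \ref{entropy}
applies in the interior of the rectangle.

Theorem \ref{entropy} with $j=0$ gives
\begin{equation}\label{ds}
\Psi_s=\frac1N\sum_{k=1}^N\alpha_k\ge\beta_N-\frac{C_M}N,
\qquad C_M:=L(M^2+1)\log M .
\end{equation}
The $i$-th block begins with the index $k_i:=i(N+1)$, so
$$
\Psi_\theta=h\sum_{i=1}^m\Big(\alpha_{k_i}-\frac1N\sum_{l=1}^N\alpha_{k_i+l}\Big).
$$
Replacing each $\alpha$ by $\beta$ changes this expression by at most
$h\sum_{k>N}|\alpha_k-\beta_k|$. After the replacement, the $i$-th bracket lies
between $0$ and $\beta_{k_i-1}-\beta_{k_{i+1}-1}$. Hence the sum of the brackets
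lies in $[0,\beta_N]$. Theorem \ref{entropy} (3) with $j=N$ now gives
$|\Psi_\theta|\le\delta_1(\beta_N+1/M)$. In view of (\ref{ds}),
$$
|\Psi_\theta|\le\delta_1\Psi_s+\frac1M+\frac{C_M}N .
$$

{\it Step 2.} We integrate along the two diagonals of the rectangle.

The diagonals $s=(1-\theta)\delta_1$ and $s=\theta\delta_1$ give, respectively,
$$
\Psi(0,1)-\Psi(\delta_1,0)\le\frac1M+\frac{C_M}N,\qquad
\Psi(0,0)-\Psi(\delta_1,1)\le\frac1M+\frac{C_M}N .
$$
Let $N\to\infty$ and use (\ref{CL}). We obtain
\begin{equation}\label{diag}
\la R_h^m0-\cS(mh+\delta_1)0,g\ra\le\frac1M,\qquad
\la\cS(mh)0-R_h^m\cS(\delta_1)0,g\ra\le\frac1M .
\end{equation}

{\it Step 3.} We remove the initial period and the penalization.

We have $n_1\ge2\log M$, so $e^{-n_1}\|f\|_X\le1/M$. Also
$n_1h\le9\delta_1\le9$. Lemma \ref{poisson} and (\ref{pen}) give
$\cS(\delta_1)0\le R_h^{n_1}0+C(1/M+\sigma)$. By the maximum principle for $R_h$,
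$$
R_h^m\cS(\delta_1)0\le R_h^{m+n_1}0+C(1/M+\sigma).
$$
Insert this in (\ref{diag}) and let $\sigma\to0$, using (\ref{pen}).
\end{pf}

\section{Proofs of main results}

\begin{pf}[Proof of Theorem \ref{shift}]
We first assume (\ref{norm}). Let $\eta\in(0,1)$ and $x\in\overline\om$. Let $g$ be
the indicator function of $B_{\eta^2}(x)\cap\om$, normalized to have integral one.
We apply Theorem \ref{weak} to the obstacle $\varphi_\eta$. By (\ref{moll}),
condition (\ref{M}) holds with $M=C\eta^{-2d}$.

By (\ref{lip}) and (\ref{moll}), the functions in Theorem \ref{weak} have Lipschitz
constant at most $C/\eta$. Their averages against $g$ therefore differ from their
values at $x$ by at most $C\eta$. Returning from $\varphi_\eta$ to $\varphi$ costs
another $C\eta$. Thus, provided $\delta_1\le1$,
\begin{equation}\label{two}
u_m(x)\le u(mh+\delta_1,x)+C\eta,\qquad u(mh,x)\le u_{m+n_1}(x)+C\eta
\end{equation}
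for $0\le mh\le T$. Multiplying by the weight $\omega$, we see that (\ref{two})
holds on $W$ without the assumption (\ref{norm}).

Choose $\eta=c\e$ so that $C\eta\le\e$ in (\ref{two}). Then $\log M\le C|\log\e|$,
and we can fix $K$ such that $10\delta_1\le\delta=Kh|\log\e|$. In particular,
$\delta\le1$ implies $\delta_1\le1$.

Let $t\in[0,T]$ and $mh\le t<(m+1)h$. The first inequality in (\ref{two}) gives the
upper bound. If $m\ge n_1$, the second one gives the lower bound, because
$(m-n_1)h\ge t-10\delta_1$. If $m<n_1$, then $t-\delta\le0$, and the lower bound
follows from $u^h\ge\varphi$.
\end{pf}

We may take $\e$ to be any fixed power of $h$ and still have
$\delta=O(h|\log h|)$. For this reason a polynomial growth estimate, with any
exponent, is enough to locate the free boundary.

\begin{lemma}\label{transfer}
Let $W\subset\om$ be compact, $T>0$ and $N\ge1$. There exist $K,h_0>0$ such that
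$$
|\tau^h(x)\wedge T-\tau(x)\wedge T|\le Kh|\log h|
$$
whenever $h<h_0$ and $x\in W$ satisfy the following conditions.
\begin{itemize}
\item[\rm(i)] $\varphi\in W^{2,\infty}(B_h(x))$ and $A\varphi\ge h$ in $B_h(x)$.
\item[\rm(ii)] If $y\in B_h(x)$, $h\le t\le T$ and $v(t,y)>0$, then
$v(t+h,y)\ge h^N$.
\end{itemize}
\end{lemma}

\begin{pf}
Put $\rho:=h^{2N+1}$ and $\e:=h^2\rho^2$. Apply Theorem \ref{shift} on a compact
neighborhood of $W$. The resulting shift satisfies $\delta\le Ch|\log h|$. Let
$\delta+2h\le t\le T$, and let $h$ be small.

{\it Case 1.} $v^h(t,x)=0$.

Then $v(t-\delta,x)\le\e<h^N$. By (ii), $v(t-\delta-h,x)=0$.

{\it Case 2.} $v(t,x)=0$.

By (\ref{holder}), $v(t,\cdot)\le C\sqrt\rho<h^N$ on $\overline{B_\rho(x)}$. By (ii),
$v(t-h,\cdot)=0$ on this ball. Theorem \ref{shift} gives
$$
v^h(t-h-\delta,\cdot)\le\e<c_0h\rho^2\quad\text{on }\overline{B_\rho(x)}.
$$
By (i) and Lemma \ref{nondeg}, $v^h(t-h-\delta,x)=0$.

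Case 1 shows that $\tau(x)\ge\tau^h(x)\wedge T-\delta-2h$. Case 2 shows that
$\tau^h(x)\ge\tau(x)\wedge T-\delta-2h$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{fb}]
Condition (i) of Lemma \ref{transfer} holds for all $x\in W$ when $h$ is small.
Apply Theorem \ref{grow1} with horizon $T+1$ on a compact neighborhood
$W'\subset U$ of $W$. It gives $(v^{1-\gamma})_t\ge c$ at the points of
$(0,T+1]\times W'$ where $v>0$. Hence, for $y\in W'$ and $t\le T$, the inequality
$v(t,y)>0$ implies $v(t+h,y)\ge(ch)^{1/(1-\gamma)}$. So (ii) holds for small $h$,
with any fixed $N>1/(1-\gamma)$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{poly}]
Let $x\in W$, and choose $j$ with $\varphi(x)=\varphi_j(x)$. If $\tau(x)$ and
$\tau^h(x)$ are both at most $2h$, there is nothing to prove. Otherwise
$u(2h,x)=\varphi_j(x)$ or $u_2(x)=\varphi_j(x)$. For small $h$, Lemma \ref{away}
then shows that $\varphi=\varphi_j$ and $A\varphi_j\ge h$ in $B_{3h}(x)$. This gives
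condition (i) of Lemma \ref{transfer}. Theorem \ref{grow2}, applied on a compact
neighborhood of $W$, gives condition (ii).
\end{pf}

\begin{pf}[Proof of Theorem \ref{sharp}]
Here $\Sigma$ is a positive number and $\varphi(x)=(1-e^x)^+$. We have
$A\varphi=r{\bf1}_{\{x<0\}}-\frac\Sigma2\delta_0$, where $\delta_0$ is the Dirac
mass. Let $\mathcal G_h:=(I+hA)^{-1}\delta_0$. Solving the ordinary differential
equation gives
$$
\mathcal G_h(x)\ge ch^{-1/2}e^{z_hx}\quad(x<0),\qquad
z_h=\sqrt{\frac2{\Sigma h}}+O(1).
$$
Since $u_1\ge(I+hA)^{-1}\varphi$, we have
$$
v_1\ge-h(I+hA)^{-1}A\varphi\ge h\Big(\frac\Sigma2\mathcal G_h-r\Big).
$$
Fix $\theta\in(0,1)$ and put $x_h:=-\theta\sqrt{\Sigma h/8}\,|\log h|$. Then
$\mathcal G_h(x_h)\ge ch^{-(1-\theta)/2}\to\infty$. For small $h$ we thus have
$v_1(x_h)>0$, that is, $\tau^h(x_h)=h$.

On the other hand, Barles--Burdeau--Romano--Samsoen \cite{BBRS} proved that the
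critical price of this put satisfies
$$
1-S^*(t)\sim\sqrt{\Sigma t|\log t|}\quad\text{as }t\searrow0 .
$$
Hence $\tau(x)\sim x^2/(\Sigma|\log x^2|)$ as $x\nearrow0$, and so
$\tau(x_h)\sim\theta^2h|\log h|/8$. We conclude by letting $\theta\nearrow1$.
\end{pf}

\section{Appendix}

\begin{pf}[Proof of Lemma \ref{chain}]
{\it Step 1.} We choose the starting point of the chain.

The function $v(\cdot,x)$ rises from $\eta/2$ to $\eta$ before time $t$. By the
mean value theorem there is $t_1<t$ with
$$
v(t_1,x)\ge\eta/2,\qquad w(t_1,x)\ge\eta/(2T).
$$
Put $\rho:=c\eta^2$ with $c$ small. By (\ref{holder}), $t_1>\rho^2$ and
$B_{2\rho}(x)\subset\cC(t_1-\rho^2)$.

{\it Step 2.} We join $(t_1,x)$ to $(t,x)$ by a curve that stays well inside $\cC$.

Let $\nu$ be the vector of Lemma \ref{ball}. For $t_1\le s\le t$ put
\begin{gather*}
\chi(s):=\tfrac12\min\{c_2,1\}\sqrt{(s-t_1)\wedge(t-s)},\\
y(s):=x+\chi(s)\nu,\qquad\varrho(s):=\max\{\chi(s),\rho\}.
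\end{gather*}
We claim that
\begin{equation}\label{tube}
B_{\varrho(s)}(y(s))\subset\cC(s-\varrho(s)^2).
\end{equation}
If $\chi(s)\le\rho$, this follows from Step 1. Otherwise we use Lemma \ref{ball}.
It applies because $s-\chi(s)^2\ge\max\{t_1,3s/4\}>\tau(x)$ and
$\chi(s)\le c_2(s-\chi(s)^2)^{1/2}$.

{\it Step 3.} We apply the Harnack inequality along the curve.

Let $t_1\le s<s'\le t$ with $s'-s\le\varrho(s)^2/4$, and put $k:=\sqrt{s'-s}$. Then
$|y(s')-y(s)|\le k$. By (\ref{tube}), $w$ is a nonnegative solution in
$(s-k^2,\infty)\times B_{2k}(y(s))$. The Harnack inequality gives
$$
w(s',y(s'))\ge c\,w(s,y(s)).
$$
We have $\varrho(s)^2\ge c\max\{\rho^2,(s-t_1)\wedge(t-s)\}$. So the admissible
steps grow geometrically in the first half of $[t_1,t]$ and shrink geometrically
in the second half. Hence at most $C|\log\rho|$ steps lead from $t_1$ to $t$.
Therefore $w(t,x)\ge\rho^C\eta/(2T)$. Since $\eta\le1/2$, this is at least $\eta^N$
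for a suitable $N$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{BP} C. Baiocchi and G. A. Pozzi, Error estimates and free-boundary
convergence for a finite difference discretization of a parabolic variational
inequality, RAIRO Anal. Num\'er. 11 (1977), 315--340.

\bibitem{BBRS} G. Barles, J. Burdeau, M. Romano and N. Samsoen, Critical stock
price near expiration, Math. Finance 5 (1995), 77--95.

\bibitem{BL} A. Bensoussan and J.-L. Lions, Applications of Variational
Inequalities in Stochastic Control, North-Holland, 1982.

\bibitem{BC} F. Brezzi and L. A. Caffarelli, Convergence of the discrete free
boundaries for finite element approximations, RAIRO Anal. Num\'er. 17 (1983),
385--395.

\bibitem{BD} M. Broadie and J. Detemple, The valuation of American options on
multiple assets, Math. Finance 7 (1997), 241--286.

\bibitem{C77} L. A. Caffarelli, The regularity of free boundaries in higher
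dimensions, Acta Math. 139 (1977), 155--184.

\bibitem{C78} L. A. Caffarelli, Some aspects of the one-phase Stefan problem,
Indiana Univ. Math. J. 27 (1978), 73--77.

\bibitem{Ca} P. Carr, Randomization and the American put, Rev. Financ. Stud. 11
(1998), 597--626.

\bibitem{CT} G. Conforti and L. Tamanini, A formula for the time derivative of
the entropic cost and applications, J. Funct. Anal. 280 (2021);
arXiv:1912.10555.

\bibitem{CL} M. G. Crandall and T. M. Liggett, Generation of semi-groups of
nonlinear transformations on general Banach spaces, Amer. J. Math. 93 (1971),
265--298.

\bibitem{Ev} L. C. Evans, Adjoint and compensated compactness methods for
Hamilton--Jacobi PDE, Arch. Ration. Mech. Anal. 197 (2010), 1053--1088.

\bibitem{Fe} A. Fetter, $L^\infty$-error estimate for an approximation of a
parabolic variational inequality, Numer. Math. 50 (1987), 557--565.

\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra, The singular set in the
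Stefan problem, J. Amer. Math. Soc. 37 (2024), 305--389.

\bibitem{FK} A. Friedman and D. Kinderlehrer, A one phase Stefan problem,
Indiana Univ. Math. J. 24 (1975), 1005--1035.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential
Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{IO} K. Ishii and S. Omata, Convergence of the approximation scheme to
American option pricing via the discrete Morse semiflow, arXiv preprint,
October 2009.

\bibitem{JLL} P. Jaillet, D. Lamberton and B. Lapeyre, Variational inequalities
and the pricing of American options, Acta Appl. Math. 21 (1990), 263--289.

\bibitem{JD} L. Jiang and M. Dai, Convergence of the explicit difference scheme
and the binomial tree method for American options, J. Comput. Math. 22 (2004),
371--380.

\bibitem{La93} D. Lamberton, Convergence of the critical price in the
approximation of American options, Math. Finance 3 (1993), 179--190.

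\bibitem{La20} D. Lamberton, On the binomial approximation of the American put,
Appl. Math. Optim. 82 (2020); arXiv:1802.05614.

\bibitem{LHJ} J. Liang, B. Hu and L. Jiang, Optimal convergence rate of the
binomial tree scheme for American options with jump diffusion and their free
boundaries, SIAM J. Financial Math. 1 (2010), 30--65.

\bibitem{Li} G. M. Lieberman, Second Order Parabolic Differential Equations,
World Scientific, 1996.

\bibitem{MR} A. Mart\'{\i}nez and X. Ros-Oton, Dimension of the singular set in
the parabolic obstacle problem, arXiv:2603.06352.

\bibitem{No} R. H. Nochetto, A note on the approximation of free boundaries by
finite element methods, RAIRO Mod\'el. Math. Anal. Num\'er. 20 (1986), 355--368.

\bibitem{NSV} R. H. Nochetto, G. Savar\'e and C. Verdi, A posteriori error
estimates for variable time-step discretizations of nonlinear evolution
equations, Comm. Pure Appl. Math. 53 (2000), 525--589.

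\bibitem{PV} P. Pietra and C. Verdi, Convergence of the approximate free
boundary for the multidimensional one-phase Stefan problem, Comput. Mech. 1
(1986), 115--125.

\bibitem{Ru} J. Rulla, Error analysis for implicit approximations to solutions
to Cauchy problems, SIAM J. Numer. Anal. 33 (1996), 68--87.

\end{thebibliography}
\end{document}
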